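\documentclass[preprint]{revtex4-1}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def \R {\mathbb{R}}
\def \Cl {\mathcal{C}}
\def \Ev {\mathcal{E}}
\def \D {\mathcal{D}}
\def \G {\mathcal{G}}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\av}{av}

\begin{document}

\title{On entropy decay for even fermionic states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fermionic Ornstein--Uhlenbeck semigroup on the even part of the Clifford algebra, which contains all the states allowed by parity superselection. We prove that the relative entropy of an even state decays at least as fast as $e^{-4t}$, for any number of modes. This rate is optimal, and it is twice the optimal rate on the whole algebra. We deduce it from a sharp $L^3$ logarithmic Sobolev inequality for even elements. The same inequality shows that for $3\le p\le q$ and for $1<p\le q\le 3/2$ the optimal time of hypercontractivity from $L^p$ to $L^q$ is exactly half of the Carlen--Lieb time.
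\end{abstract}
\maketitle

\section{Introduction}

The Majorana operators are self-adjoint operators $\g_1,\ldots,\g_n$ such that
\begin{equation}
\g_j\g_k+\g_k\g_j=2\delta_{jk}.
\end{equation}
They generate the complex Clifford algebra $\Cl_n$. The ordered products $\g_A=\prod_{j\in A}\g_j$, where $A\subset\{1,\ldots,n\}$, form a basis of this algebra, and the coefficient of $\g_\emptyset=1$ is its normalised trace $\tau$. The number operator and the fermionic Ornstein--Uhlenbeck semigroup are given by
\begin{equation}
N\g_A=|A|\,\g_A,\qquad P_t=e^{-tN}.
\end{equation}
A density is a positive element $\rho$ with $\tau(\rho)=1$. The semigroup drives it to the unit, and the distance to this equilibrium is measured by the relative entropy $\Ent(\rho)=\tau(\rho\log\rho)$.

Estimates for $P_t$ which are uniform in $n$ go back to the work of Gross on Fermi fields \cite{gross}. The optimal hypercontractivity condition $e^{-2t}\le (p-1)/(q-1)$ was found by Carlen and Lieb \cite{CL} (see also \cite{biane,RX}), along with the logarithmic Sobolev inequality
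\begin{equation}
\label{CLineq}
\Ent(\rho)\le 2\,\tau(\rho^{1/2}N\rho^{1/2}),
\end{equation}
valid for all densities in $\Cl_n$. It implies the decay estimate
\begin{equation}
\label{rate2}
\Ent(P_t\rho)\le e^{-2t}\Ent(\rho),
\end{equation}
which Carlen and Maas also derived from a gradient flow structure \cite{CM}. For semigroups with non-tracial equilibria we refer to \cite{TPK,wu}.

The constants in \eqref{CLineq} and \eqref{rate2} cannot be improved because of the densities $1+\ve\g_1$. These are excluded by the parity superselection rule \cite{WWW}: a physical density lies in the even subalgebra $\Ev_n$, spanned by the $\g_A$ with $|A|$ even. On $\Ev_n$ the spectral gap of $N$ equals $2$ rather than $1$. Hence the best exponent in \eqref{rate2} for physical states lies between $2$ and $4$, and to our knowledge its value has not been determined. The tensorisation theorems for qubits \cite{king,BDR} do not raise the lower bound, since an even element may be odd in each of two subsystems. In fact, the parity constraint is known to destroy additivity of some entropic quantities \cite{salek}.

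There are reasons to expect the larger value. Yang's bound on the two-particle density matrix \cite{yang}, its Hilbert--Schmidt refinement \cite{christiansen} and the norm bound for quartic Majorana Hamiltonians \cite{HO} all suggest that two fermions can do no more than one boson. These are statements about elements of a fixed degree, while the entropy involves all the degrees at once.

We prove that the best exponent is $4$ (Theorem \ref{thmdecay}). It comes from a stronger statement, the sharp logarithmic Sobolev inequality on $\Ev_n$ with index $3$ in the sense of \cite{OZ} (Theorem \ref{thmLSI}). We also find the optimal hypercontractivity time on $\Ev_n$ when both exponents are at least $3$, or both are at most $3/2$ (Theorem \ref{thmhyper}). Our method does not reach the indices strictly between $3/2$ and $3$.

Following Rothaus \cite{rothaus}, we examine a density which violates the desired inequality as much as possible. As in the work of Frank and Lieb \cite{FL}, we sum its second variations over a family of directions. Here the directions remove a pair of fermions, and the Pauli principle makes the constraint $\tau(\rho)=1$ almost irrelevant for them. The resulting sum involves four-point functions of the modular flow. We show that for large $n$ they are governed by a probability measure on the plane, and this reduces the problem to an inequality for hyperbolic functions.

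\section{Pair derivatives and a cubic identity}

We use the notations $\langle a,b\rangle=\tau(a^*b)$ and $\|a\|_p=\tau(|a|^p)^{1/p}$, and we write $\|a\|$ for the operator norm. An expression $Nf^z$ always means $N(f^z)$. For even $|A|$ the element $\g_j\g_A\g_j$ equals $-\g_A$ if $j\in A$, and it equals $\g_A$ otherwise. Therefore on $\Ev_n$ we have
\begin{equation}
\label{NPhi}
N=h(1-\Phi),\qquad h=\frac n2,\qquad \Phi(a)=\frac1n\sum_{j=1}^n\g_ja\g_j .
\end{equation}
In particular, $P_t$ is unital, trace preserving and completely positive on $\Ev_n$.

For a density $\rho\in\Ev_n$ and $0<\alpha<1$ we put
\begin{equation}
I_\alpha(\rho)=\frac{\tau(\rho^{1-\alpha}N\rho^\alpha)}{\alpha(1-\alpha)} .
\end{equation}
Then $I_\alpha=I_{1-\alpha}$. For invertible $\rho$ the limit at $\alpha=0$ is the entropy production $I_0(\rho)=\tau(\rho N\log\rho)$. We recall the Stroock--Varopoulos inequality.

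\begin{lemma}[cf. \cite{BDR}]
\label{SV}
The function $\alpha\mapsto I_\alpha(\rho)$ is non-increasing on $(0,1/2]$.
\end{lemma}

\begin{proof}
By continuity we can assume that $\rho$ is invertible. Let $\rho=\sum\lambda e_\lambda$ be its spectral decomposition. By \eqref{NPhi},
$$
I_\alpha(\rho)=2h\sum_{\lambda,\lambda'}\tau\big(e_\lambda\Phi(e_{\lambda'})\big)\sqrt{\lambda\lambda'}\;
\frac{\sinh\alpha x}{\alpha}\,\frac{\sinh(1-\alpha)x}{1-\alpha},
\qquad x=\frac12\Big|\log\frac{\lambda}{\lambda'}\Big| .
$$
The traces here are non-negative. Since $\log(\sinh y/y)$ is convex, each summand is a convex function of $\alpha$ which is symmetric about $1/2$.
\end{proof}

Define the pair derivatives of $a\in\Ev_n$ by
\begin{equation}
\label{Ydef}
Y_{jk}(a)=\frac i4\{\g_j,[\g_k,a]\}=\frac i4\big(\g_j\g_ka-\g_ja\g_k+\g_ka\g_j-a\g_k\g_j\big).
\end{equation}
These maps preserve the space of self-adjoint even elements. If $j,k$ are distinct elements of $A$, then $Y_{jk}(\g_A)=i\g_j\g_k\g_A$, and the involution $i\g_j\g_k$ commutes with $\g_A$. In all other cases $Y_{jk}(\g_A)=0$. It follows that
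\begin{equation}
\label{contract}
\sum_{j,k}Y_{jk}(\g_A)Y_{jk}(\g_B)=|A\cap B|\,\big(|A\cap B|-1\big)\,\g_A\g_B .
\end{equation}

Let $f\in\Ev_n$ be positive and invertible, and abbreviate $Y_{jk}=Y_{jk}(f)$. For a smooth real function $\Psi$ of a self-adjoint even element, with derivatives $\Psi'$, $\Psi''$ at $f$, we define
\begin{equation}
\label{Ddef}
\D\Psi=2\sum_{j,k}\Psi''(Y_{jk},Y_{jk})+\Psi''(Nf,Nf)-3\Psi'(N^2f)+2\Psi'(Nf).
\end{equation}
We will also need the entire functions
\begin{align}
\Lambda(z)&=\tau\big(f^{3-z}(N^2+2N)f^z\big)-2\tau\big(f^{2-z}\{Nf,Nf^z\}\big),\\
T(z)&=2\sum_{j,k}\tau\big(f^zY_{jk}f^{1-z}Y_{jk}\big)+\tau\big(f^z(Nf)f^{1-z}(Nf)\big),
\end{align}
and the probability density $\beta(t)=\frac{\pi}{2}\cosh^{-2}\pi t$, which satisfies
\begin{equation}
\label{beta}
\int_\R e^{itx}\beta(t)\,dt=\frac{x/2}{\sinh (x/2)} .
\end{equation}

\begin{prop}
\label{propcubic}
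The following identities hold:
\begin{gather}
\label{cubic}
\D\,\tau(f^3)=0,\qquad \D\,\tau(f^2Nf)=-16\sum_{j,k}\tau(fY_{jk}^2),\\
\label{logid}
\D\,\tau(f^3\log f)=3\Lambda'(1)+3\int_\R T(\tfrac12+it)\beta(t)\,dt .
\end{gather}
\end{prop}

\begin{proof}
Expand $\tau(f^3)$ into multiples of the traces $\tau(\g_{A_1}\g_{A_2}\g_{A_3})$. Put $m_a=|A_a|$ and $m_{ab}=|A_a\cap A_b|$. The trace vanishes unless every index which occurs belongs to exactly two of the sets. In that case $m_1=m_{12}+m_{13}$, and similarly for $m_2$ and $m_3$. Any two of the three factors are adjacent under the trace. Hence, by \eqref{contract}, the operation $\D$ multiplies such a term by
$$
4\sum_{a<b}m_{ab}(m_{ab}-1)+2\sum_{a<b}m_am_b-3\sum_a m_a^2+2\sum_a m_a=0 .
$$
In $\tau(f^2Nf)$ the same term has the additional weight $(m_1+m_2+m_3)/3$. The operator $N$ keeps this weight, while two pair derivatives lower it by $4/3$. The second derivative of $\tau(f^3)$ in a direction $Z$ equals $6\tau(fZ^2)$, so we get the second identity in \eqref{cubic}.

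Now put $\ell=f\log f$ and $\Psi=\frac13\tau(f^3\log f)-\frac19\tau(f^3)$. Then $\Psi'(Z)=\tau(Zf\ell)$. The second derivative is given by the divided difference
$$
\frac{x^2\log x-y^2\log y}{x-y}=x\log x+y\log y+\int_\R x^{\frac12+it}y^{\frac12-it}\beta(t)\,dt,
$$
where we used \eqref{beta}. Thus
$$
\Psi''(Z,Z)=2\tau(Z^2\ell)+\int_\R\tau\big(f^{\frac12+it}Zf^{\frac12-it}Z\big)\beta(t)\,dt .
$$
The last term contributes $\int T(\frac12+it)\beta(t)dt$ to $\D\Psi$. To collect the other terms, denote by $[F]$ the expansion of $\tau(ff\ell)$ with each term multiplied by $F(m_1,m_2,m_3)$. We have $2m_{12}=m_1+m_2-m_3$. Also $[m_1]=[m_2]$ and $[m_1^2]=[m_2^2]$, because $f$ commutes with $\ell$. So the remaining part of $\D\Psi$ equals
\begin{multline*}
\big[4m_{12}(m_{12}-1)+2m_1m_2-3m_1^2+2m_1\big]\\
=\big[m_3^2+2m_3-m_1^2-2m_1\big]-2\big[m_1m_3+m_2m_3-2m_1m_2\big].
\end{multline*}
The two brackets on the right are the derivatives at $z=1$ of the two traces in $\Lambda(z)$. This proves \eqref{logid}.
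\end{proof}

\section{Extremal densities}
\label{secext}

Fix a constant $c>9/8$, and consider the functional
\begin{equation}
\G(\rho)=\Ent(\rho)-c\,\tau(\rho^{2/3}N\rho^{1/3})
\end{equation}
on even densities. Our aim is to show that $\G\le0$. In Sections \ref{secext}--\ref{secfour} we suppose that, on the contrary, $\G$ takes a positive value on $\Ev_{n_0}$ for some $n_0$.

Even densities built from disjoint sets of generators commute, and $\G$ is additive on their products. Hence there is $\delta>0$ such that for every multiple $n$ of $n_0$ the maximum $V$ of $\G$ on $\Ev_n$ is at least $\delta n$. For each such $n$ we choose a maximiser $\rho=f^3$, where $f\ge0$. The dependence of $\rho$ and $f$ on $n$ is not shown in the notation.

\begin{prop}
\label{propext}
The element $f$ is invertible, and it satisfies
\begin{gather}
\label{dense}
\tau\big(f(Nf)^2\big)\ge\tau(f^2Nf)^2\ge(4\delta n/9)^2,\\
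\label{stable}
9\Lambda'(1)+9\int_\R T(\tfrac12+it)\beta(t)\,dt+16c\sum_{j,k}\tau(fY_{jk}^2)\le 9\tau\big(f(Nf)^2\big)+18n .
\end{gather}
\end{prop}

\begin{proof}
Let $e\in\Ev_n$ be the projection onto the kernel of $f$. Replace $f$ by $f+\ve e$ with $\ve>0$, and normalise. The functional $\G$ changes by $\ve ch\,\tau(f^2\Phi(e))+O(\ve^2)$. By maximality $f\g_je=0$ for all $j$. Then $e$ commutes with all $\g_j$, so $Ne=0$ and $e$ is a scalar. Since $f\ne0$, we get $e=0$.

The first inequality in \eqref{dense} is the Cauchy--Schwarz inequality for $f^{3/2}$ and $(Nf)f^{1/2}$. For the second one, \eqref{CLineq} and Lemma \ref{SV} give
$$
\delta n\le\Ent(\rho)\le\tfrac12I_{1/2}(\rho)\le\tfrac12I_{1/3}(\rho)=\tfrac94\tau(f^2Nf).
$$

For positive invertible $a\in\Ev_n$ put
$$
\Psi(a)=3\tau(a^3\log a)-c\,\tau(a^2Na)-(V+1)\tau(a^3),\qquad x=\tau(a^3).
$$
The inequality $\G(a^3/x)\le V$ says that $\Psi(a)\le x\log x-x$, and equality holds at $a=f$. Therefore for all self-adjoint $Z\in\Ev_n$ we have
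$$
\Psi'(Z)=0,\qquad\Psi''(Z,Z)\le9\,\tau(f^2Z)^2,
$$
and hence
\begin{equation}
\label{DPsi}
\D\Psi\le18\sum_{j,k}\tau(f^2Y_{jk})^2+9\,\tau(f^2Nf)^2 .
\end{equation}
For a real unit vector $u$ the element $\sum u_j\g_j$ is unitary. By \eqref{Ydef} and H\"older's inequality, the real $n\times n$ matrix $\big(\tau(f^2Y_{jk})\big)$ therefore has operator norm at most $1$. So the sum in \eqref{DPsi} is at most $n$. Now \eqref{stable} follows from Proposition \ref{propcubic} and \eqref{dense}.
\end{proof}

The bound on the sum in \eqref{DPsi} is the usual form of the Pauli principle. For commuting variables this sum can be of order $n^2$, which is the order of the other terms in \eqref{stable}.

\section{Asymptotic anticommutativity}

Consider the modular evolution of the generators,
\begin{equation}
\g_j(t)=f^{it}\g_jf^{-it},\qquad t\in\R .
\end{equation}
We are going to see that $\g_j(t)$ and $\g_k(t')$ almost anticommute for most pairs $j,k$. The reason is that $\rho$ almost gives equality in Lieb's concavity theorem \cite{lieb}. We use the variational formula of Pusz and Woronowicz \cite{PW}. The passage from near equality to modular operators follows the method of Petz \cite{petz}, made quantitative in \cite{CV}.

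For an invertible density $\sigma$ let $L$ and $R$ be the operators of left and right multiplication by $\sigma$ on $\Cl_n$. Put $\Delta_\sigma=LR^{-1}$ and $\|Z\|_\sigma=\|Z\sigma^{1/2}\|_2$. For $s>0$ define
\begin{equation}
\label{Qdef}
Q_j(\sigma,s)=\min_{X\in\Cl_n}\Big(\langle X,LX\rangle+s\langle\g_j-X,R(\g_j-X)\rangle\Big)
=\Big\langle\g_j,\frac{sLR}{L+sR}\,\g_j\Big\rangle .
\end{equation}
The minimum is attained at $X_j(\sigma,s)=s(\Delta_\sigma+s)^{-1}\g_j$. The value at any other $X$ exceeds it by at least $s\|X-X_j(\sigma,s)\|_\sigma^2$. By the spectral theorem,
\begin{equation}
\label{intrep}
\tau(\sigma^{2/3}\g_j\sigma^{1/3}\g_j)=\frac{\sqrt3}{2\pi}\int_0^\infty Q_j(\sigma,s)s^{-4/3}ds .
\end{equation}

Let $\rho_0=\rho$ and $\rho_k=\g_k\rho\g_k$ for $1\le k\le n$. These even densities have the same entropy and the same functions $Q_j$. We compare $\rho$ with a mixture $\sigma=\sum_{k=0}^np_k\rho_k$. The expression minimised in \eqref{Qdef} is linear in $\sigma$, so
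\begin{equation}
\label{defect}
Q_j(\sigma,s)-Q_j(\rho,s)\ge s\sum_{k=0}^np_k\|X_j(\sigma,s)-X_j(\rho_k,s)\|_{\rho_k}^2\ge0 .
\end{equation}
Since $\log\sigma\ge\log(p_k\rho_k)$ whenever $p_k>0$, we have $\Ent(\sigma)\ge\Ent(\rho)-H(p)$, where $H(p)=-\sum p_k\log p_k$. Now we use $\G(\sigma)\le\G(\rho)$ together with \eqref{NPhi} and \eqref{intrep}. As $4\pi/(\sqrt3\,c)<7$, we obtain
\begin{equation}
\label{budget}
\sum_{j=1}^n\int_0^\infty\big(Q_j(\sigma,s)-Q_j(\rho,s)\big)s^{-4/3}ds\le7H(p).
\end{equation}

For a Schwartz function $b(x)=\int\hat b(u)e^{iux}du$ we write
$$
b_\sigma(\g_j)=b(\log\Delta_\sigma)\g_j=\int_\R\hat b(u)\,\sigma^{iu}\g_j\sigma^{-iu}du .
$$
The operator norm of this element is at most $\|\hat b\|_{L^1}$. We will take
\begin{equation}
\label{bdef}
b(x)=e^{itx/3-\eta x^2},\qquad\eta>0,
\end{equation}
for which $\|\hat b\|_{L^1}=1$.

\begin{lemma}
\label{tight}
We have $\|\g_j(t)-\g_j(t')\|_\rho\to0$ as $t-t'\to0$, uniformly in $n$ and $j$. Furthermore, there are constants $C(\eta)$ and $\ve(\eta)$ independent of $n,j,t$, with $\ve(\eta)\to0$ as $\eta\to0$, such that
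\begin{gather}
\label{smooth}
\|\g_j(t)-b_\rho(\g_j)\|_\rho\le\ve(\eta),\\
\label{transfer}
\|Z\g_j(t)\|_\rho\le\ve(\eta)\|Z\|+C(\eta)\|Z\|_\rho\qquad\text{for all } Z\in\Cl_n .
\end{gather}
\end{lemma}

\begin{proof}
Let $\nu_j$ be the spectral measure of $\Delta_\rho$ in the unit vector $\g_j\rho^{1/2}$. We claim that these measures form a tight family on $(0,\infty)$. Since $\int x\,d\nu_j(x)=1$, only the neighbourhood of zero has to be considered.

Take $\sigma=(1-\theta)\rho+\theta\rho_j$ with $0<\theta\le1/2$. Then $\g_j\sigma\g_j\ge\theta\sigma$, so $\g_j\sigma^{-1}\g_j\le\theta^{-1}\sigma^{-1}$. From \eqref{Qdef} we get
\begin{gather*}
Q_j(\sigma,s)\ge\langle\g_j,(sR-s^2R^2L^{-1})\g_j\rangle=s-s^2\tau(\g_j\sigma^{-1}\g_j\sigma^2)\ge s-\frac{s^2}{\theta},\\
Q_j(\rho,s)=\int\frac{sx}{x+s}\,d\nu_j(x)\le s-\frac s2\,\nu_j\big((0,s]\big).
\end{gather*}
All the integrands in \eqref{budget} are non-negative. Keeping only the $j$-th one, on an interval $[s_0,2s_0]$, we find that
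$$
\nu_j\big((0,s_0]\big)\le\frac{4s_0}{\theta}+28\,s_0^{-2/3}H(1-\theta,\theta).
$$
For $\theta=s_0^{5/6}$ the right-hand side tends to zero with $s_0$, and the claim follows.

For any function $F$ we have $\|F(\Delta_\rho)\g_j\|_\rho^2=\int|F|^2d\nu_j$, and $\g_j(t)=\Delta_\rho^{it/3}\g_j$. Thus tightness gives the first statement of the lemma and \eqref{smooth}. Finally, $b_\rho(\g_j)\rho^{1/2}=\rho^{1/2}\,\tilde b_\rho(\g_j)$, where $\tilde b(x)=e^{-x/2}b(x)$. The $L^1$ norm of the Fourier transform of $\tilde b$ depends on $\eta$ only, and we take it as $C(\eta)$. Then $\|Zb_\rho(\g_j)\|_\rho\le C(\eta)\|Z\|_\rho$, and \eqref{transfer} follows from \eqref{smooth}.
\end{proof}

We write $\av_{j,k}$ for $n^{-2}\sum_{j,k=1}^n$. Let us call a family of elements $Z_{jk}\in\Cl_n$ \emph{negligible} if their operator norms are bounded uniformly in $n,j,k$, and $\av_{j,k}\|Z_{jk}\|_\rho^2\to0$ as $n\to\infty$. The diagonal $j=k$ has no influence on this limit. Negligible families are preserved by addition, by conjugation with $f^{it}$, and by left multiplication with bounded families. By \eqref{transfer} they are also preserved by right multiplication with $\g_j(t)$ or $\g_k(t)$.

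\begin{prop}
\label{propanti}
For any $t,t'\in\R$ the family $\{\g_j(t),\g_k(t')\}$ is negligible.
\end{prop}

\begin{proof}
We can assume that $t'=0$. Take $p_0=1/2$ and $p_k=1/(2n)$ for $k\ge1$, so that $H(p)\le\log2n$. The function \eqref{bdef} can be written as
$$
b(x)=\int_\R\frac{e^y}{e^x+e^y}\,\psi(y)\,dy,\qquad\psi(y)=\frac{b(y-i\pi)-b(y+i\pi)}{2\pi i}.
$$
Indeed, both sides vanish as $x\to+\infty$, and their derivatives have equal Fourier transforms by \eqref{beta}. Hence $b_\sigma(\g_j)=\int X_j(\sigma,e^y)\psi(y)dy$, and the same holds for every $\rho_k$. The function $\psi$ has Gaussian decay. So the Cauchy--Schwarz inequality, \eqref{defect} and \eqref{budget} give
$$
\frac1n\sum_{j=1}^n\sum_{k=0}^np_k\|b_\sigma(\g_j)-b_{\rho_k}(\g_j)\|_{\rho_k}^2
\le\frac{7\log2n}{n}\int_\R|\psi(y)|^2e^{-2y/3}dy\longrightarrow0 .
$$
Note that $\|Z\|_{\rho_k}=\|Z\g_k\|_\rho$ for $k\ge1$. Thus the families
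$$
b_\sigma(\g_j)-b_\rho(\g_j)\qquad\text{and}\qquad\big(b_\sigma(\g_j)-b_{\rho_k}(\g_j)\big)\g_k
$$
are negligible. Multiply the first one by $\g_k$ on the right and subtract it from the second one. For $j\ne k$ we have $b_{\rho_k}(\g_j)=-\g_kb_\rho(\g_j)\g_k$, so the result is $\{b_\rho(\g_j),\g_k\}$. This family is therefore negligible for each $\eta>0$.

By \eqref{smooth} and \eqref{transfer}, the norm $\|\{\g_j(t)-b_\rho(\g_j),\g_k\}\|_\rho$ tends to zero as $\eta\to0$, uniformly in $n,j,k$. The proposition follows.
\end{proof}

\section{Four-point functions}
\label{secfour}

Let $w=w_1w_2w_3w_4$ be a word which consists of two letters $j$ and two letters $k$. We put $\epsilon_w=-1$ for the crossing words $jkjk$, $kjkj$, and $\epsilon_w=1$ for the other four words. Define
\begin{equation}
\label{Gdef}
G_w(z)=\av_{j,k}\tau\big(f^{z_0}\g_{w_1}f^{z_1}\g_{w_2}f^{z_2}\g_{w_3}f^{z_3}\g_{w_4}\big),
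\qquad \operatorname{Re}z_a\ge0,\quad \sum_{a=0}^3z_a=3 .
\end{equation}
H\"older's inequality gives $|G_w(z)|\le1$. For $r\ge0$ let
\begin{equation}
\zeta_r(u)=\frac{\cosh\big((u-\frac32)r\big)}{\cosh(3r/2)} .
\end{equation}

\begin{prop}
\label{propfour}
There exist a subsequence of the values of $n$ and a probability measure $\mu$ on $[0,\infty)^2$, invariant under the exchange of coordinates, such that for all $w$ and all $z$ in \eqref{Gdef} we have
\begin{equation}
\label{limit}
G_w(z)\longrightarrow\epsilon_w\int\zeta_r(u)\,\zeta_{r'}(v)\,d\mu(r,r').
\end{equation}
Here $u$ is the sum of the exponents which stand between the two factors $\g_j$, and $v$ is the corresponding sum for $\g_k$.
\end{prop}

\begin{proof}
Consider first the functions of real variables
$$
W^{(n)}_w(t_1,\ldots,t_4)=\av_{j,k}\tau\big(\rho\,\g_{w_1}(t_1)\g_{w_2}(t_2)\g_{w_3}(t_3)\g_{w_4}(t_4)\big).
$$
They are bounded, and they are equicontinuous by Lemma \ref{tight}. We pass to a subsequence along which all of them converge locally uniformly, and we denote by $W$ the limit for $w=jjkk$. Since $|\tau(\rho Z)|\le\|Z\|_\rho$, Proposition \ref{propanti} shows that an exchange of two adjacent factors with different indices only changes the sign of the limit.

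Next we use the Kubo--Martin--Schwinger relation. Write $\g_k(t)=\sum_\omega e^{it\omega}\g_{k,\omega}$. Then $\rho\g_{k,\omega}=e^{3\omega}\g_{k,\omega}\rho$, and so
$$
\tau(\rho\,\g_{k,\omega}Z)=e^{3\omega}\tau(\rho Z\g_{k,\omega}).
$$
Thus, if the last factor in $W^{(n)}_{jjkk}$ is moved in front of the other three, the coefficient of $e^{i(t_1\omega_1+\dots+t_4\omega_4)}$ gets multiplied by $e^{3\omega_4}$. The new function converges to $W(t_1,t_2,t_4,t_3)$. Hence the Fourier transform of $W$ satisfies, as a distribution,
\begin{equation}
\label{KMS}
\widehat W(\omega_1,\omega_2,\omega_4,\omega_3)=e^{3\omega_4}\,\widehat W(\omega_1,\omega_2,\omega_3,\omega_4).
\end{equation}
Applying this twice we get $(e^{3(\omega_3+\omega_4)}-1)\widehat W=0$. The function $(e^{3x}-1)/x$ is smooth and has no real zeros, so $(\omega_3+\omega_4)\widehat W=0$. This means that $W$ is invariant under a common shift of $t_3$ and $t_4$. It is also invariant under a common shift of all four variables. Therefore
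$$
W=\chi(t_2-t_1,t_4-t_3)
$$
for a continuous function $\chi$ with $\chi(0,0)=1$.

Exchanging the roles of $j$ and $k$ shows that $\chi$ is symmetric. It is also positive definite, because $\chi(t_2-t_1,t_4-t_3)$ is the limit of the Gram kernels
$$
\av_{j,k}\big\langle\g_j(t_1)\g_k(t_3)\rho^{1/2},\ \g_j(t_2)\g_k(t_4)\rho^{1/2}\big\rangle .
$$
By Bochner's theorem $\chi(t,t')=\int e^{i(t\omega+t'\omega')}d\tilde\mu(\omega,\omega')$ for a symmetric probability measure $\tilde\mu$ on $\R^2$. By \eqref{KMS}, the reflection $\omega'\mapsto-\omega'$ takes $\tilde\mu$ to $e^{3\omega'}\tilde\mu$, and similarly for $\omega$. In particular, $(1+e^{3\omega})(1+e^{3\omega'})$ is integrable. Let $\mu$ be the distribution of $(|\omega|,|\omega'|)$. Averaging over the signs, we get
$$
B(u,v):=\int e^{u\omega+v\omega'}d\tilde\mu=\int\zeta_r(u)\zeta_{r'}(v)\,d\mu,\qquad 0\le\operatorname{Re}u,\operatorname{Re}v\le3 .
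$$

If $z_1,z_2,z_3$ are imaginary, then $G_w(z)=W_w^{(n)}(t_1,\ldots,t_4)$ with $z_a=i(t_{a+1}-t_a)$. So \eqref{limit} holds locally uniformly on the set $\operatorname{Re}z_0=3$. A cyclic shift under the trace keeps $\epsilon_w$, and it can only replace $u$ by $3-u$ and $v$ by $3-v$. Since $\zeta_r(3-u)=\zeta_r(u)$, the convergence \eqref{limit} is locally uniform on each of the four sets $\operatorname{Re}z_a=3$.

The real part of $z$ ranges over a simplex, and these four sets lie over its vertices. Consider the function
$$
\big(G_w(z)-\epsilon_wB(u,v)\big)\exp(z_0^2+\dots+z_3^2).
$$
By the three lines theorem, the supremum of its modulus over $\operatorname{Im}z$ is a logarithmically convex function of $\operatorname{Re}z$. This supremum tends to zero at the vertices, and hence on the whole closed simplex.
\end{proof}

\section{The logarithmic Sobolev inequality}

In the limit $n\to\infty$ the inequality \eqref{stable} produces the kernel
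\begin{equation}
\label{Kdef}
K(r,r')=1-\frac{r}{\sinh r}-\frac{r'}{\sinh r'}+\int_\R\frac{\cos tr\,\cos tr'}{\cosh(r/2)\cosh(r'/2)}\,\beta(t)\,dt .
\end{equation}

\begin{lemma}
\label{Kpos}
We have $K(r,r')\ge0$ for all $r,r'\ge0$.
\end{lemma}

\begin{proof}
By symmetry and continuity it is enough to consider $r=2x$ and $r'=2y$ with $x>y>0$. Put $g(r)=r/\sinh r$ and $S(r)=\sinh^2(r/2)$. By \eqref{beta}, the integral in \eqref{Kdef} equals
\begin{multline*}
\frac{1}{2\cosh x\cosh y}\Big(\frac{x+y}{\sinh(x+y)}+\frac{x-y}{\sinh(x-y)}\Big)\\
=\frac{x\tanh x-y\tanh y}{\sinh^2x-\sinh^2y}=\frac{g(r)S(r)-g(r')S(r')}{S(r)-S(r')} .
\end{multline*}
Consequently
$$
K(r,r')=\frac{(1-g(r'))S(r)-(1-g(r))S(r')}{S(r)-S(r')},
$$
and we have to check that $S/(1-g)$ is increasing. We have
$$
\frac{2S(r)}{1-g(r)}=\frac{\frac12\sinh2r-\sinh r}{\sinh r-r}
=\frac{\sum_{l\ge1}(4^l-1)\,r^{2l+1}/(2l+1)!}{\sum_{l\ge1}r^{2l+1}/(2l+1)!}.
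$$
This is a weighted mean of the numbers $4^l-1$. Its derivative in $\log r$ is the covariance of the increasing sequences $4^l-1$ and $2l+1$ for the same weights, so it is non-negative.
\end{proof}

\begin{thm}
\label{thmLSI}
For every $n$ and every density $\rho\in\Ev_n$ we have
\begin{equation}
\label{LSI3}
\Ent(\rho)\le\frac98\,\tau(\rho^{2/3}N\rho^{1/3}).
\end{equation}
More generally,
\begin{equation}
\label{LSIalpha}
\Ent(\rho)\le\frac14I_\alpha(\rho)\qquad\text{for}\quad\alpha\in(0,\tfrac13]\cup[\tfrac23,1),
\end{equation}
and the same holds for $\alpha=0$ if $\rho$ is invertible.
\end{thm}

\begin{proof}
The inequality \eqref{LSI3} is the case $\alpha=1/3$ of \eqref{LSIalpha}, and it implies the other cases by Lemma \ref{SV}. Suppose that it fails. Then the assumption of Section \ref{secext} holds for some $c>9/8$. We divide \eqref{stable} by $h^2=n^2/4$ and take the limit along the subsequence from Proposition \ref{propfour}.

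Introduce the notations
$$
d_r=1-\zeta_r(1),\qquad D_r(z)=\zeta_r(z)-2\zeta_r(z+1)+\zeta_r(z+2),\qquad U=\int d_rd_{r'}\,d\mu .
$$
We have $d_r=4\sinh^2(r/2)\cosh(r/2)/\cosh(3r/2)\ge0$, and a direct computation gives
\begin{equation}
\label{values}
D_r(1)=d_r,\qquad D_r(\tfrac12+it)=\frac{d_r\cos tr}{\cosh(r/2)},\qquad\zeta_r'(1)=-\frac{r\,d_r}{2\sinh r}.
\end{equation}

Let $0\le\operatorname{Re}z\le1$. By \eqref{NPhi} and \eqref{limit},
\begin{equation}
\label{lim1}
h^{-2}\,\tau\big(f^z(Nf)f^{1-z}(Nf)\big)\longrightarrow U .
\end{equation}
Here the terms with a single $\Phi$ are covered by \eqref{limit} too, as one can insert $\g_kf^0\g_k=1$. The case $z=1$ and \eqref{dense} show that $U>0$.

To deal with the pair derivatives, write \eqref{Ydef} as $Y_{jk}=\frac i4\sum_{a,b\in\{0,1\}}(-1)^{a+b}M_{ab}$, where
$$
M_{00}=\g_j\g_kf,\qquad M_{01}=\g_jf\g_k,\qquad M_{10}=-\g_kf\g_j,\qquad M_{11}=-f\g_k\g_j .
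$$
Thus $a=1$ when $f$ stands to the left of $\g_j$, and $b=1$ when $f$ stands to the left of $\g_k$. The product $f^zM_{ab}f^{1-z}M_{a'b'}^*$ gives a crossing word exactly when it carries a minus sign. Using $\zeta_r(3-u)=\zeta_r(u)$, we obtain
$$
\av_{j,k}\tau\big(f^zM_{ab}f^{1-z}M_{a'b'}^*\big)\longrightarrow\int\zeta_r(z+a+a')\,\zeta_{r'}(z+b+b')\,d\mu .
$$
Since $Y_{jk}=Y_{jk}^*$, the summation over $a,b,a',b'$ gives
\begin{equation}
\label{lim2}
h^{-2}\sum_{j,k}\tau\big(f^zY_{jk}f^{1-z}Y_{jk}\big)\longrightarrow\frac14\int D_r(z)D_{r'}(z)\,d\mu .
\end{equation}
At $z=1$ this limit equals $U/4$. The left-hand sides of \eqref{lim1} and \eqref{lim2} are bounded uniformly in $n$ and $z$, so we can integrate them against $\beta$. With the help of \eqref{values} we get
\begin{equation}
\label{lim3}
h^{-2}\!\int_\R T(\tfrac12+it)\beta(t)dt\longrightarrow U+\frac12\int\!\!\int_\R\frac{d_rd_{r'}\cos tr\,\cos tr'}{\cosh(r/2)\cosh(r'/2)}\,\beta(t)\,dt\,d\mu .
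\end{equation}

The functions $h^{-2}\Lambda(z)$ are uniformly bounded in the strip $0\le\operatorname{Re}z\le2$. By \eqref{limit} they converge there to
$$
\int\Big(\big(1-\zeta_r(z)\big)\big(1-\zeta_{r'}(z)\big)-4\big(1-\zeta_r(z)\big)d_{r'}\Big)d\mu .
$$
By Vitali's theorem the derivatives at $z=1$ converge as well. The symmetry of $\mu$ and \eqref{values} give
\begin{equation}
\label{lim4}
h^{-2}\Lambda'(1)\longrightarrow2\int\zeta_r'(1)\,d_{r'}\,d\mu=-\frac12\int d_rd_{r'}\Big(\frac r{\sinh r}+\frac{r'}{\sinh r'}\Big)d\mu .
\end{equation}

The sum of the limits \eqref{lim3} and \eqref{lim4} is $\frac12U+\frac12\int d_rd_{r'}K\,d\mu$. Hence the inequality \eqref{stable} becomes
$$
\frac92U+\frac92\int d_rd_{r'}K(r,r')\,d\mu+4cU\le9U .
$$
By Lemma \ref{Kpos} and since $U>0$, it follows that $c\le9/8$. This is a contradiction.
\end{proof}

\section{Example: a single mode}
\label{secex}

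The algebra $\Ev_2$ is spanned by $1$ and the self-adjoint involution $\xi=i\g_1\g_2$, and it is contained in $\Ev_n$ for every $n\ge2$. Consider the density $\rho=1+\ve\xi$ with small real $\ve$. Then $P_t\rho=1+e^{-2t}\ve\xi$, and
\begin{equation}
\label{example}
\Ent(\rho)=\frac{\ve^2}{2}+O(\ve^4),\quad I_\alpha(\rho)=2\ve^2+O(\ve^4),\quad\|\rho\|_p=1+\frac{p-1}{2}\ve^2+O(\ve^4).
\end{equation}
So the constants in Theorem \ref{thmLSI} are optimal for each $n\ge2$. In other words, correlations between any number of modes give no larger constant than a weakly polarised single mode.

\section{Entropy decay and hypercontractivity}

We can now determine the rate of convergence to equilibrium.

\begin{thm}
\label{thmdecay}
For every $n$, every density $\rho\in\Ev_n$ and all $t\ge0$ we have
\begin{equation}
\label{rate4}
\Ent(P_t\rho)\le e^{-4t}\Ent(\rho).
\end{equation}
The exponent $4$ is optimal for each $n\ge2$. For an arbitrary density $\rho\in\Cl_n$ we have
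\begin{equation}
\label{onebit}
\Ent(P_t\rho)\le e^{-4t}\Ent(\rho)+\log2 .
\end{equation}
\end{thm}

\begin{proof}
If $\rho\in\Ev_n$ is invertible, then so is $P_t\rho$, and Theorem \ref{thmLSI} gives
$$
\frac{d}{dt}\Ent(P_t\rho)=-I_0(P_t\rho)\le-4\Ent(P_t\rho).
$$
This proves \eqref{rate4} for invertible densities, and the general case follows by continuity. The optimality is seen from \eqref{example}.

On the whole of $\Cl_n$ the semigroup also takes densities to densities \cite{gross}, and it commutes with the automorphism $\g_j\mapsto-\g_j$. The even part $\rho_+$ of a density $\rho$ is the average of $\rho$ and its image under this automorphism. Therefore
$$
\Ent(\rho)-\log2\le\Ent(\rho_+)\le\Ent(\rho).
$$
We get \eqref{onebit} by applying the left inequality to $P_t\rho$, then \eqref{rate4} to $\rho_+$, and then the right inequality to $\rho$.
\end{proof}

Thus the slower rate in \eqref{rate2} concerns at most one bit of entropy, whatever the size of the system.

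\begin{thm}
\label{thmhyper}
Let $n\ge2$ and $t\ge0$. Suppose that either $3\le p\le q<\infty$ or $1<p\le q\le3/2$. Then $\|P_ta\|_q\le\|a\|_p$ for all $a\in\Ev_n$ if and only if
\begin{equation}
\label{time}
e^{-4t}\le\frac{p-1}{q-1}.
\end{equation}
\end{thm}

\begin{proof}
The condition is necessary by \eqref{example}. For sufficiency we use the differentiation argument of Gross \cite{gross,OZ}. Let $a\in\Ev_n$ be positive and invertible. Put $q_t=1+(p-1)e^{4t}$, and let $\sigma_t$ be the density proportional to $(P_ta)^{q_t}$. Then
$$
\frac{d}{dt}\log\|P_ta\|_{q_t}=\frac{q_t-1}{q_t^2}\big(4\Ent(\sigma_t)-I_{1/q_t}(\sigma_t)\big).
$$
By \eqref{LSIalpha} this is non-positive as long as $q_t\le q$. So the desired inequality holds when there is equality in \eqref{time}. It persists for larger $t$ since $P_t$ contracts $L^q$, and it extends to all positive $a$ by continuity.

For arbitrary $a\in\Ev_n$ the matrix $\left(\begin{smallmatrix}|a^*|&a\\a^*&|a|\end{smallmatrix}\right)$ is positive, and its entries are even. By complete positivity $P_ta=(P_t|a^*|)^{1/2}Z(P_t|a|)^{1/2}$ for some $Z$ with $\|Z\|\le1$. H\"older's inequality now gives
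$$
\|P_ta\|_q\le\big\|P_t|a^*|\big\|_q^{1/2}\,\big\|P_t|a|\big\|_q^{1/2}\le\|a\|_p ,
$$
as required.
\end{proof}

\section{Concluding remarks}

The constants in Theorems \ref{thmLSI}--\ref{thmhyper} are those of the classical Ornstein--Uhlenbeck semigroup running at double speed. In this sense the bilinears $i\g_j\g_k$ behave as bosonic variables of degree one, although they do not commute.

We have not proved \eqref{LSIalpha} for $1/3<\alpha<2/3$. The strongest case $\alpha=1/2$ would replace the constant $2$ in \eqref{CLineq} by $1$ for even densities, and it would extend Theorem \ref{thmhyper} to all $1<p\le q<\infty$. The index $3$ enters our proof through Proposition \ref{propcubic}. In a trace of three monomials the number of contractions between any two of them is determined by the degrees, so the Dirichlet form drops out of the second variation up to an explicit term. The sign of the kernel \eqref{Kdef} is then decisive, and we do not know a substitute for it at the index $2$.

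It would also be natural to consider the semigroups with a thermal equilibrium state studied in \cite{TPK,CM}. Their spectral gap on even observables is again larger than on the whole algebra, and one may ask how much the entropy decay rate improves in that case.

\end{document}
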